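\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\con}{\mathbf{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\sphere}{\mathcal{S}}
\newcommand{\dif}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{On the density of polyharmonic splines in the ball:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hangelbroek and Levesley proved that the translates of a polyharmonic spline, with centers
in the closed unit ball of $\RR^d$ and no added polynomial, span a dense subspace of the
continuous functions on that ball. Their proof combines quasi-interpolation by polyharmonic
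B-splines with Fourier--Gegenbauer analysis on the sphere.

We give a short proof that needs neither. A Riemann sum approximates functions that vanish
on the boundary. The boundary values are supplied by translates centered near the origin,
whose difference quotients generate every polynomial on the sphere. The argument is the same
for balls of any radius, including those for which the translates centered on the boundary
sphere are not fundamental there.
\end{abstract}

\section{Introduction}

An approximant built from the thin-plate spline $r^2\log r$ customarily contains a linear
polynomial as well as translates of the kernel. On some compact sets the translates alone
are not enough. If the set consists of two points at distance $1$, for instance, then every
translate centered in the set vanishes identically on it. This note concerns sets on which
the polynomial can be dropped.

\begin{definition}
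A subset of a normed space is fundamental if its linear span is dense.
\end{definition}

Fix integers $d\ge1$ and $k>d/2$. The polyharmonic spline of order $k$ is the continuous
function on $\RR^d$ given by $\Phi(0)=0$ and, for $x\neq0$, by
$$
\Phi(x)=\phi_{d,k}(|x|)=
\begin{cases}
|x|^{2k-d}, & d \text{ odd},\\
|x|^{2k-d}\log|x|, & d \text{ even}.
\end{cases}
$$
For a compact set $\Omega\subset\RR^d$, put $A(\Omega)=\{\Phi(\cdot-y)\mid y\in\Omega\}$ and
let $V(\Omega)$ be its linear span. We ask whether $A(\Omega)$ is fundamental in
$\con(\Omega)$, the real continuous functions on $\Omega$ with the uniform norm. We write
$\ball^d(\rho)$ for the closed ball of radius $\rho$ about the origin and
$\sphere^{d-1}(\rho)$ for its boundary.

Kernels that are positive definite, or conditionally positive definite of order one, are
treated by Cheney and Light \cite[Chapter 18]{CL}. Jackson \cite{Jackson} obtained density
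for homogeneous kernels when the centers may range over a neighborhood of $\Omega$. With the
centers confined to $\Omega$, Hangelbroek \cite{Hang} settled the case of the thin-plate
spline on the unit disk. An unpublished measure-theoretic argument of M.~Johnson for the
planar thin-plate spline is reported in \cite{HL}.

The unit ball was settled for general $d$ and $k$ by Hangelbroek and Levesley \cite{HL}, in
two steps. They first show that $A(\Omega)$ is fundamental in $\con(\Omega)$ whenever
$A(\partial\Omega)$ is fundamental in $\con(\partial\Omega)$ \cite[Theorem 7]{HL}. This
rests on quasi-interpolation with the polyharmonic B-splines of Rabut \cite{Rabut}. They then
verify the hypothesis for the unit sphere, using a criterion of Sun and Cheney \cite{SC} and
the Fourier--Gegenbauer coefficients of the kernel \cite{BH}. The result is their theorem on
the unit ball \cite[Theorem 11]{HL}. We know of no other proof that covers all $d$ and $k$.

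In this note we prove both theorems using only calculus, the Weierstrass theorem, and the
fact that $\Phi$ is a multiple of a fundamental solution of $\Delta^k$. We keep the division
into an interior problem and a boundary problem from \cite{HL}. The main simplification is
that \emph{the translates that approximate on the boundary need not be centered there}.
With centers near the origin the kernel is smooth on the sphere, and we can differentiate it
instead of expanding it.

The individual devices are familiar. Discretizing the integral representation
(\ref{representation}) below is a standard way to build surface spline approximants; see
DeVore and Ron \cite{DR}. Reaching the polynomials through difference quotients and then
applying the Weierstrass theorem is the method of Leshno, Lin, Pinkus and Schocken
\cite{LLPS} for ridge functions. That derivatives of the Newtonian kernel generate the
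spherical harmonics goes back to Maxwell (see \cite[Chapter 5]{ABR}). Density on a boundary
of derivatives of fundamental solutions, with poles off that boundary, has been studied for
general elliptic systems by Hamann \cite{Hamann}. None of these results is assumed below.

Finally, the proof works for every radius. This is not a matter of rescaling, because $\Phi$
is not homogeneous when $d$ is even. Indeed, \cite[Section 3.2]{HL} exhibits radii $\rho$ for
which $A(\sphere^{d-1}(\rho))$ is not fundamental in $\con(\sphere^{d-1}(\rho))$, and
suggests in passing that density then fails in the ball as well. Theorem~\ref{main} shows
that it does not.

\section{Density in $\con_0(\Omega)$ and $\con(\Omega)$}

In this section $\Omega\subset\RR^d$ is any compact set, and $\con_0(\Omega)$ consists of the
functions in $\con(\Omega)$ that vanish on $\partial\Omega$. We approximate these functions
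first, and then reduce the general problem to one on the boundary.

\subsection{Approximating functions with zero boundary values}

We use the classical fact that a multiple of $\Phi$ is a fundamental solution of $\Delta^k$
(see \cite{ACL} or \cite[Section 2]{DR}). Precisely, there is a constant $c\ne0$, depending
only on $d$ and $k$, such that every compactly supported $g\in C^\infty(\RR^d)$ satisfies
\begin{equation}\label{representation}
g(x)=c\int_{\RR^d}\Phi(x-y)\,\Delta^kg(y)\,\dif y,\qquad x\in\RR^d .
\end{equation}

\begin{lemma}\label{interior}
Every function in $\con_0(\Omega)$ is a uniform limit on $\Omega$ of functions in
$V(\Omega)$.
\end{lemma}

\begin{proof}
Smooth functions with compact support in the interior of $\Omega$ are dense in
$\con_0(\Omega)$ (cut off near the boundary and mollify), so it suffices to treat such a
function $g$. The integrand in (\ref{representation}) is then a continuous, compactly
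supported function of $(x,y)\in\Omega\times\RR^d$. Hence the Riemann sums
$$
c\,h^d\sum_{y\in h\ZZ^d}\Delta^kg(y)\,\Phi(x-y)
$$
converge to $g(x)$ as $h\to0$, uniformly for $x\in\Omega$. They belong to $V(\Omega)$, since
$\Delta^kg$ vanishes outside $\Omega$.
\end{proof}

\subsection{Reduction to the boundary}

The next theorem contains \cite[Theorem 7]{HL}, because
$A(\partial\Omega)\subset A(\Omega)$.

\begin{theorem}\label{reduction}
Let $\Omega\subset\RR^d$ be compact. If the restrictions to $\partial\Omega$ of the functions
in $A(\Omega)$ are fundamental in $\con(\partial\Omega)$, then $A(\Omega)$ is fundamental in
$\con(\Omega)$.
\end{theorem}

\begin{proof}
Given $f\in\con(\Omega)$ and $\epsilon>0$, choose $s_1\in V(\Omega)$ with
$|f-s_1|\le\epsilon$ on $\partial\Omega$. The truncation
$r=\max\{-\epsilon,\min\{\epsilon,f-s_1\}\}$ is continuous and equals $f-s_1$ on
$\partial\Omega$, so $f-s_1-r\in\con_0(\Omega)$. Lemma~\ref{interior} gives
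$s_2\in V(\Omega)$ with $|f-s_1-r-s_2|\le\epsilon$ on $\Omega$. Since $|r|\le\epsilon$, we
have $|f-s_1-s_2|\le2\epsilon$ on $\Omega$.
\end{proof}

\section{Density in $\con(\ball^d(\rho))$}

We now fix $\rho>0$ and verify the hypothesis of Theorem~\ref{reduction} for
$\Omega=\ball^d(\rho)$.

\subsection{Approximation on the sphere from inside}

By (\ref{representation}), $c\,\Delta^{k-1}\Phi$ is a radial fundamental solution of
$\Delta$. It therefore differs from the Newtonian kernel by a radial function harmonic on
all of $\RR^d$, that is, by a constant. The Newtonian kernel is a nonzero multiple of
$|x|^{2-d}$ if $d\neq2$, and of $\log|x|$ if $d=2$. Thus, in every dimension and for $x\ne0$,
\begin{equation}\label{newton}
\Delta^{k-1}\Phi(x)=\psi(|x|^2),\qquad\text{where}\quad \psi'(t)=a\,t^{-d/2},\quad a\neq0 .
\end{equation}
In particular, $\psi^{(n)}(\rho^2)\neq0$ for every $n\ge1$.

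\begin{proposition}\label{boundary}
The restrictions to $\sphere^{d-1}(\rho)$ of the functions in $A(\ball^d(\rho))$ are
fundamental in $\con(\sphere^{d-1}(\rho))$.
\end{proposition}

\begin{proof}
Write $\sphere=\sphere^{d-1}(\rho)$, and let $W$ be the closed span of these restrictions in
$\con(\sphere)$. Since $\Phi$ is smooth near $\sphere$, each derivative $D^\alpha\Phi$ is the
uniform limit on $\sphere$ of the corresponding difference quotients as the step $h$ tends
to $0$. These quotients are combinations of translates $\Phi(\cdot-y)$ with
$|y|\le|\alpha|h$. So $W$ contains the restriction of every derivative of $\Phi$. By the
Weierstrass theorem, it suffices to deduce that $W$ contains the restriction of every
polynomial. We use induction on the degree.

Both $\Phi$ and $\Delta\Phi$ are constant on $\sphere$. The first constant is nonzero unless
$d$ is even and $\rho=1$, and in that case the second is
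$\phi_{d,k}''(1)+(d-1)\phi_{d,k}'(1)=4k-d-2>0$. Hence $1\in W$.

Now let $|\alpha|=n\ge1$, and suppose that $W$ contains the polynomials of degree less than
$n$. Differentiating (\ref{newton}) by repeated use of the rule
$$
\partial_i\bigl[p(x)\,\psi^{(j)}(|x|^2)\bigr]
=2x_i\,p(x)\,\psi^{(j+1)}(|x|^2)+\partial_ip(x)\,\psi^{(j)}(|x|^2),
$$
we obtain polynomials $p_j$ of degree at most $j$ such that, for $x\in\sphere$,
$$
D^\alpha\Delta^{k-1}\Phi(x)
=2^n\psi^{(n)}(\rho^2)\,x^\alpha+\sum_{j<n}\psi^{(j)}(\rho^2)\,p_j(x).
$$
The left side is in $W$, and so is the sum on the right, by the induction hypothesis. As
$\psi^{(n)}(\rho^2)\ne0$, it follows that $x^\alpha\in W$.
\end{proof}

\subsection{Approximation on the ball}

We arrive at the main result. The case $\rho=1$ is \cite[Theorem 11]{HL}.

\begin{theorem}\label{main}
Let $d\ge1$, $k>d/2$ and $\rho>0$. For every $f\in\con(\ball^d(\rho))$ and every $\epsilon>0$
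there are a finite set $Y\subset\ball^d(\rho)$ and real numbers $a_y$, $y\in Y$, with
$$
\Bigl|f(x)-\sum_{y\in Y}a_y\,\phi_{d,k}(|x-y|)\Bigr|\le\epsilon
\qquad\text{for all } x\in\ball^d(\rho).
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{boundary}, Theorem~\ref{reduction} applies to $\Omega=\ball^d(\rho)$.
\end{proof}

The following example shows what the interior centers contribute at one of the exceptional
radii found in \cite{HL}.

\begin{example}
Let $d=k=2$, and let $M(y)$ be the mean of $\Phi(\cdot-y)$ over the circle $\sphere^1(\rho)$.
The function $M$ is continuous and radial, and it is biharmonic for $|y|<\rho$. Hence
$$
M(y)=M(0)+\tfrac14\Delta M(0)\,|y|^2=\rho^2\log\rho+(1+\log\rho)\,|y|^2,\qquad |y|\le\rho .
$$
For $\rho=e^{-1/2}$ this reads $M(y)=\frac12(|y|^2-\rho^2)$. Every translate centered on the
circle then has mean zero there, so these translates cannot approximate a nonzero constant.
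The translate centered at the origin, however, is itself a nonzero constant on the circle.
\end{example}

\section{Conclusion}

Hangelbroek and Levesley ask in \cite[Section 4]{HL} for radial functions whose translates
centered in $\ball^d(\rho)$ are fundamental in $\con(\ball^d(\rho))$ for every $\rho>0$. By
Theorem~\ref{main}, all polyharmonic splines have this property, in even as well as odd
dimensions. The proof bypasses their intermediate theorem on translates centered on the unit
sphere \cite[Theorem 10]{HL}, which we neither use nor reprove.

The argument is constructive. The approximant is a combination of difference quotients of
$\Phi$, with centers as close to the origin as we please, plus a Riemann sum over grid points
in the interior. We make no claim about rates of convergence or numerical stability.
Lemma~\ref{interior} and Theorem~\ref{reduction} hold on every compact set. The shape of the
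domain enters only in Proposition~\ref{boundary}, through the fact that $|x|$ is constant on
the boundary.

\end{document}
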